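\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cR{\mathcal{R}}
\newcommand\vep{\varepsilon}
\newcommand\vph{\varphi}
\newcommand\lng{\langle}
\newcommand\rng{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Generalized stochastic flows of least energy]{Generalized stochastic flows of least energy with prescribed endpoints}
\author{Claude}
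\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Antoniouk, Arnaudon and Cruzeiro proved that the $q$-energy has a minimizer among generalized stochastic flows with a given endpoints configuration, provided one such flow has finite energy. We replace this proviso by explicit conditions for every $q>1$. For $q<2$ no condition is needed. In the Navier--Stokes case $q=2$ it is enough that the configuration have a continuous density or, more generally, finite entropy and a local Doeblin property. For $q>2$ it is enough that the density be H\"older continuous of exponent $1-2/q$.

The range $q<2$, the class $L\log L$ and the exponent $1-2/q$ are optimal. Unlike in the Brenier--Schr\"odinger problem, finite entropy alone is neither sufficient nor necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity of an incompressible fluid of viscosity $1/2$ obeys the Navier--Stokes equations
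\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=\tfrac12\Delta u-\nabla p,\qquad \Div u=0 .
\end{equation}
When the viscous term is absent, the motion is a geodesic in the group of volume preserving diffeomorphisms (Arnold \cite{Arn}). Shortest geodesics may fail to exist, and Brenier \cite{Bre} enlarged the class of motions, prescribing only the joint law $\eta$ of the initial and final positions. His existence theory has two parts. A compactness argument gives a minimizer as soon as one admissible flow has finite energy. A construction then shows that on the flat torus such a flow exists for every $\eta$ (see \cite{AF} for other domains).

With viscosity, the particles follow a volume preserving stochastic flow, and the energy is that of the drift. The critical points of the quadratic energy give solutions of \eqref{NS} \cite{CC}, and other powers $q$ lead to equations of porous media type \cite{AA}. Antoniouk, Arnaudon and Cruzeiro \cite{AAC} defined generalized flows in this setting and obtained the first part of Brenier's theory: the infimum $\cE'_q(\eta)$ of the $q$-energy is attained \emph{if it is finite}. The second part is missing. The flows constructed in \cite{AAC} have a prescribed drift, and their endpoints are not controlled.

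Later work turned to models in which volume is preserved only in law. Existence is again conditional in \cite{ACF}. For the Brenier--Schr\"odinger problem, a solution exists exactly when $\eta$ has finite entropy. This was proved by Arnaudon, Cruzeiro, L\'eonard and Zambrini on the torus \cite{ACLZ}, and by Garc\'ia-Zelada and Huguet on homogeneous spaces \cite{GH}. These results do not apply to the flows of \cite{AAC}, in which all particles feel the same noise and volume is preserved almost surely. We also mention that a single diffusing particle can be steered to a point when the cost is subquadratic \cite{DGKP}, and that transport towards a randomly moving target is studied in \cite{Ber}.

This paper supplies the second part for the model of \cite{AAC}. We prove (Theorem~\ref{main}) that a minimizing flow exists
\begin{itemize}
\item for every $\eta$, if $1<q<2$;
\item for every $\eta$ with a continuous density, and more generally for every $\eta$ with finite entropy and a local Doeblin property, if $q=2$;
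\item for every $\eta$ with a density of class $C^{1-2/q}$, if $q>2$.
\end{itemize}
The densities may vanish on large sets. Each statement is sharp (Theorem~\ref{sharp}). For $q\ge2$ no deterministic configuration can be reached with finite energy, and neither can certain bounded densities. The class $L\log L$ cannot be enlarged and the H\"older exponent cannot be lowered. On the other hand, some configurations of infinite entropy can be reached (Proposition~\ref{singular}). So the criterion of \cite{ACLZ,GH} fails here in both directions.

The difficulty is that the noise acts up to the final time. Holding the fluid on a fixed target costs a fixed amount of $2$-energy on each of infinitely many dyadic time scales. We therefore hold only the fine scales, and let the target follow the noise at coarse scales. This slightly spoils both incompressibility and the endpoints, and both are then repaired.

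For $q\ge2$ we do not obtain a condition that is both necessary and sufficient. Also, the energy is throughout that of \cite{AAC}. It agrees with the $L^q$ energy of the drift on ordinary flows, but we do not claim that the generalized flows built here are superpositions of paths of finite energy.

\section{Generalized stochastic flows and their energy}

Let $M$ be a compact connected oriented Riemannian manifold without boundary, of dimension $N\ge2$, with distance $d$ and normalized volume $dx$. We write $|A|$ for the volume of $A$, $\lng\mu,\psi\rng=\int\psi\,d\mu$, and $V\psi$ for the derivative of $\psi$ along a vector field $V$. Measures are identified with their densities. The time $T>0$ is fixed.

The noise is given by a Hilbert space $\mathcal H$ and a section $\sigma$ of $\mathrm{Hom}(\mathcal H,TM)$. As in \cite{AAC}, the images $\sigma_i$ of an orthonormal basis satisfy
$$
\sigma\sigma^*=\id,\qquad \Div\sigma_i=0,\qquad \sum_i\nabla_{\sigma_i}\sigma_i=0 .
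$$
We take $\sigma$ smooth, where \cite{AAC} asks for $C^2$.

A \emph{coupling} is a probability measure $\eta=dx\,\eta_x(dy)$ on $M\times M$ with both marginals equal to the volume. All operators act on the variable $y$. The next two definitions come from \cite{AAC}.

\begin{definition}\label{GF}
A \emph{generalized flow} is a family of continuous semimartingales $\Theta_t(\vph,\psi)$, $t\in[0,T]$, on one filtered space, bilinear in $\vph,\psi\in C^\infty(M)$, such that almost surely
\begin{enumerate}
\item $\Theta_t(\vph,1)=\int\vph$, $\Theta_t(1,\psi)=\int\psi$ and $\Theta_0(\vph,\psi)=\int\vph\psi$;
\item $\Theta_t(\vph,\psi)\ge0$ if $\vph,\psi\ge0$, and $|\Theta_t(\vph,\psi)|\le\|\vph\|_2\|\psi\|_2$;
\item $d[\Theta(\vph,\psi),\Theta(\vph_1,\psi_1)]_t=\sum_i\Theta_t(\vph,\sigma_i\psi)\,\Theta_t(\vph_1,\sigma_i\psi_1)\,dt$.
\end{enumerate}
Its \emph{endpoints configuration} is $\eta$ if $\EE\,\Theta_T(\vph,\psi)=\int\vph(x)\psi(y)\,\eta(dx,dy)$ for all $\vph,\psi$.
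\end{definition}

A \emph{test map} is a smooth $1$-Lipschitz map $\psi:M\to\RR^\ell$, with $\ell$ arbitrary.

\begin{definition}
Let $D\tilde\Theta_t(\vph,\psi)$ be the time derivative of the finite variation part of $\Theta_t(\vph,\psi)-\frac12\int_0^t\Theta_s(\vph,\Delta\psi)\,ds$. For $q>1$ the \emph{$q$-energy} is
\begin{equation}\label{energy}
\cE'_q(\Theta)=\frac1q\sup\ \EE\int_0^T\sum_j\frac{|D\tilde\Theta_t(\vph_j,\psi)|^q}{(\int\vph_j)^{q-1}}\,dt ,
\end{equation}
where the supremum is over finite smooth partitions of unity $(\vph_j)$ and test maps $\psi$. The energy is infinite if the finite variation parts are not absolutely continuous. We denote by $\cE'_q(\eta)$ its infimum over the generalized flows with endpoints configuration $\eta$.
\end{definition}

\begin{thm}[{\cite[Theorem 3.4]{AAC}}]\label{AACthm}
If $\cE'_q(\eta)<\infty$, then this infimum is attained.
\end{thm}

Adding a constant to $\psi$ changes nothing in \eqref{energy}, so we take test maps of mean zero. They are then uniformly bounded. We put
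$$
F=(\sigma_i\psi)_{i\ge1},\qquad\text{so that}\quad |F|^2\le N .
$$
Constants $C$ may depend on $M,\sigma,T,q$, but never on the test map or on $\ell$.

We recall some standard estimates. Let $P_s=e^{s\Delta/2}$ have kernel $p_s(y,z)$, and write $d=d(y,z)$. For $s\le4$ one has \cite{LY,Hsu}
$$
C^{-1}s^{-N/2}e^{-d^2/s}\le p_s\le Cs^{-N/2}e^{-d^2/(3s)},\qquad |\nabla_y^jp_s|\le C_j(s^{-1/2}+d/s)^jp_s .
$$
Hence, for $s\le1$,
\begin{equation}\label{heat}
\begin{gathered}
p_s\le Cp_{4s},\qquad|\nabla_yp_s|\le Cs^{-1/2}p_{4s},\\
\int_M(1+d^2/s)\big(1+s|\nabla_y\log p_s|^2\big)p_s\,dy\le C .
\end{gathered}
\end{equation}
Moreover $|\nabla P_su|\le CP_s|\nabla u|$ for $s\le1$. For all $s>0$, $j\ge1$ and $0\le\beta<1$ we have $\int d^2p_s\,dy\le Cs$, $\|P_su\|_{C^\beta}\le C\|u\|_{C^\beta}$ and
\begin{equation}\label{smooth}
\|P_su-u\|_\infty+s^{j/2}\|\nabla^jP_su\|_\infty\le C_js^{\beta/2}\|u\|_{C^\beta}.
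\end{equation}

Let $(W^i)$ be independent Brownian motions with filtration $(\cF_t)$. Let $g_{s,t}$ be the flow of $dg=\sum_i\sigma_i(g)\circ dW^i$, which preserves volume, and let $V_{s,t}=\sum_i(W^i_t-W^i_s)\sigma_i$. After embedding $M$ in a Euclidean space, the moment bounds of \cite[Chapter 4]{Kun} and the Sobolev inequality give, for all $k$ and $p$,
\begin{equation}\label{flow}
\EE\|g_{s,t}^{\pm1}-\id\|_{C^k}^p+\EE\|V_{s,t}\|^p_{C^k}\le C_{k,p}(t-s)^{p/2}.
\end{equation}
We use the notation
$$
t_n=T(1-4^{-n}),\qquad S_n=P_{4^{-n}},\qquad V_n=V_{t_n,t_{n+1}},\qquad R_n=1+2^n\|V_n\|_{C^1}.
$$
All moments of $R_n$ are bounded uniformly in $n$.

Consider $\cF_{t_n}$-measurable random measures $\gamma_n=dx\,\gamma_{n,x}(dy)$, $n\ge0$, where each $\gamma_{n,x}$ is a probability measure. For $t\in[t_{n+1},t_{n+2}]$ set
$$
X_{n,t}(x,\psi)=\lng\gamma_{n+1,x},\psi\circ g_{t_{n+1},t}\rng-\lng\gamma_{n,x},\psi\circ g_{t_n,t}\rng .
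$$
The \emph{cost} of the sequence is
\begin{equation}\label{cost}
\cC_q(\gamma)=\sup_\psi\sum_{n\ge0}4^{nq}\,\EE\int_{t_{n+1}}^{t_{n+2}}\!\!\int_M|X_{n,t}(x,\psi)|^q\,dx\,dt ,
\end{equation}
where $\psi$ runs over test maps.

\begin{lemma}\label{interp}
If the $\gamma_n$ are couplings and converge weakly to $\gamma_\infty$ almost surely, then $\cE'_q(\EE\gamma_\infty)\le C(1+\cC_q(\gamma))$.
\end{lemma}

\begin{proof}
Assume that the cost is finite. Let $U_{s,t}$ be the push-forward by $(x,y)\mapsto(x,g_{s,t}y)$. Let $\gamma_{-1}$ be the diagonal coupling and $t_{-1}=0$. For $n\ge-1$ and $t\in[t_{n+1},t_{n+2}]$ put
$$
\Gamma_t=(1-\theta)\,U_{t_n,t}\gamma_n+\theta\,U_{t_{n+1},t}\gamma_{n+1},\qquad\theta=\frac{t-t_{n+1}}{t_{n+2}-t_{n+1}},
$$
and put $\Gamma_T=\gamma_\infty$. This is a weakly continuous adapted process of couplings. Hence $\Theta_t(\vph,\psi)=\int\vph(x)\psi(y)\,d\Gamma_t$ satisfies (1) and (2) of Definition~\ref{GF}.

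By It\^o's formula, the martingale part of $\Theta(\vph,\psi)$ is $\sum_i\int\Theta(\vph,\sigma_i\psi)\,dW^i$, which gives (3), and
$$
D\tilde\Theta_t(\vph,\psi)=\frac1{t_{n+2}-t_{n+1}}\int_M\vph(x)X_{n,t}(x,\psi)\,dx .
$$
Now apply Jensen's inequality to each term of \eqref{energy}. The interval $[0,t_1]$ contributes at most $C$, since $|X_{-1,t}|\le\operatorname{diam}M$. The other intervals contribute at most $C\,\cC_q(\gamma)$. In particular the drift is integrable, so $\Theta$ is a semimartingale up to time $T$.
\end{proof}

\section{Existence of a minimizing flow with prescribed endpoints}

The entropy of a coupling is $\Ent(\eta)=\int\eta\log\eta\,dx\,dy$, or $+\infty$ if $\eta$ has no density. For $q>2$ we write
$$
\beta=1-\frac2q,\qquad\|\eta\|_\beta=\operatorname*{ess\,sup}_x\|\eta(x,\cdot)\|_{C^\beta(M)} .
$$

\begin{definition}
A coupling $\eta$ has the \emph{local Doeblin property} (D) if there are a finite cover of $M$ by nonempty open sets $O_j$, Borel sets $A_j$ of positive volume, and $c>0$, such that $\eta\ge c\,dx\,dy$ on each $A_j\times O_j$.
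\end{definition}

Property (D) holds whenever the functions $\eta(x,\cdot)$ are equicontinuous. Indeed $\int\eta(x,y_0)\,dx=1$ for every $y_0$, so $\{x:\eta(x,y_0)\ge1\}$ has positive volume, and $\eta\ge1/2$ for such $x$ and for $y$ near $y_0$.

\begin{thm}\label{main}
Let $\eta$ be a coupling. In each of the following cases $\cE'_q(\eta)$ is finite, and is attained by a generalized flow with endpoints configuration $\eta$.
\begin{itemize}
\item[(a)] $1<q<2$. Then $\cE'_q(\eta)\le C/(2-q)$, with $C$ independent of $\eta$ and $q$.
\item[(b)] $q=2$, $\eta$ satisfies {\rm(D)} and $\Ent(\eta)<\infty$. Then
$$
\cE'_2(\eta)\le C\,(1+\Ent(\eta)),
$$
where $C$ depends on $\eta$ only through the data in {\rm(D)}. This case includes every coupling with a continuous density.
\item[(c)] $q>2$ and $\|\eta\|_\beta<\infty$.
\end{itemize}
\end{thm}

By Theorem~\ref{AACthm}, only the finiteness and the bounds need proof.

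\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $\gamma_n=\eta$ for all $n$. By \eqref{flow}, $\EE|X_{n,t}|^q\le C2^{-nq}$. Thus $\cC_q(\gamma)\le C\sum_n2^{n(q-2)}\le C/(2-q)$, and Lemma~\ref{interp} applies.
\end{proof}

From now on $q\ge2$, and the target has to move.

\begin{definition}
Let $0<\vep\le1/2$. An \emph{$\vep$-deformation} of $\eta$ is a sequence of $\cF_{t_n}$-measurable random measures $\nu_n=dx\,\nu_{n,x}(dy)$, with each $\nu_{n,x}$ a probability measure, such that almost surely
$$
\nu_0=\eta,\qquad\sum_n|\nu_{n+1}-\nu_n|\le\vep\eta .
$$
If $q>2$ we also require $\|\nu_n-\eta\|_\beta\le\vep$ for all $n$. We write $\cC_q(S\nu)$ for the cost of the sequence $(S_n\nu_n)$.
\end{definition}

The second marginal of $\nu_n$ need not be the volume. Property (D) is used only to correct this.

\begin{prop}\label{repair}
Let $\eta$ satisfy {\rm(D)}. There is a constant $C_0$, depending on $\eta$ only through the data in {\rm(D)}, with the following property. For every $\vep$-deformation of $\eta$ with $\vep\le1/C_0$ there is a coupling $\eta'$ such that
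$$
\cE'_q(\eta')\le C_0(1+\cC_q(S\nu)),\qquad|\eta'-\eta|\le C_0\vep\eta,
$$
and, if $q>2$, $\|\eta'-\eta\|_\beta\le C_0\vep$.
\end{prop}

\begin{proof}
\emph{Step 1: a right inverse of the second marginal.} We split functions of mean zero into local pieces of mean zero, as is usual for the divergence equation \cite{DM}. Let $(\chi_j)$ be a smooth partition of unity with $\chi_j\in C_c^\infty(O_j)$. There are $\omega_{jl}\in C_c^\infty(O_j)$ with
$$
\sum_j\omega_{jl}=0,\qquad\int\omega_{jl}=1_{j=1}-1_{j=l}.
$$
Indeed, join $O_l$ to $O_1$ by a chain of overlapping sets of the cover. In each overlap take a bump of mass one, subtract it in the earlier set and add it in the later one.

For a volume preserving diffeomorphism $k$ write $f^k=f\circ k^{-1}$, and set
$$
\cR^ku(x,y)=\sum_j\frac{1_{A_j}(x)}{|A_j|}\Big(\chi_j^k(y)u(y)+\sum_l\omega^k_{jl}(y)\lng u,\chi^k_l\rng\Big).
$$
If $\int u=0$, then $\int\cR^ku\,dx=u$ and $\int\cR^ku\,dy=0$. Choose $\delta>0$ so that, for each $j$, the closed $\delta$-neighbourhood $L_j$ of the supports of $\chi_j$ and the $\omega_{jl}$ lies in $O_j$.

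\emph{Step 2: the corrected sequence.} Let $(f_m)$ be an orthonormal basis of eigenfunctions, $-\Delta f_m=\lambda_mf_m$. Fix an even integer $n_*$ such that
\begin{equation}\label{eig}
\sum_m(1+\lambda_m)^{-n_*/2}\|f_m\|_{C^1}<\infty .
\end{equation}
Let $\Omega_{n,t}$ be the event $\|g_{t_n,t}^{-1}-\id\|_{C^{n_*}}\le c_*2^{-n/2}$. We take $c_*$ so small that, on this event, $g_{t_n,t}$ moves points by at most $\delta2^{-n/2}/4$, and composition with $g_{t_n,t}^{-1}$ multiplies the norm $\sum_{j\le n_*}\|\nabla^j\cdot\|_\infty$ by at most $1+2^{-n/2}$. By \eqref{flow}, for every $a$ and every $t\in[t_n,T]$,
\begin{equation}\label{bad}
\mathbb P(\Omega_{n,t}^c)\le C_a2^{-an}.
\end{equation}

Put $k_0=\id$. Put $k_{n+1}=g_{t_n,t_{n+1}}\circ k_n$ on $\Omega_{n,t_{n+1}}$, and $k_{n+1}=\id$ otherwise. Then $k_n$ moves points by at most $\delta$, and the functions $\chi_j^{k_n},\omega_{jl}^{k_n}$ are bounded in $C^{n_*}$ by a constant. Define
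$$
u_n=\int_MS_n\nu_{n,x}\,dx-1,\qquad\gamma_n=S_n\nu_n-\cR^{k_n}u_n .
$$
We have $|u_n|\le\vep$, so $|\cR^{k_n}u_n|\le C\vep\sum_j1_{A_j\times L_j}$. On $A_j\times L_j$ we have $S_n\nu_n\ge\frac c2S_n1_{O_j}$, which is bounded below by a positive constant independent of $n$. So $\gamma_n$ is a coupling when $\vep$ is small.

By \eqref{bad} and the Borel--Cantelli lemma, $k_n$ is reset only finitely often, and so converges uniformly to some $k_\infty$. Hence $\gamma_n$ converges weakly to $\gamma_\infty=\nu_\infty-\cR^{k_\infty}u_\infty$, where $\nu_\infty=\lim\nu_n$ and $u_\infty=\int(\nu_{\infty,x}-\eta_x)\,dx$. By (D), $|\gamma_\infty-\eta|\le C\vep\eta$. If $q>2$, then also $\|\gamma_\infty-\eta\|_\beta\le C\vep$. We take $\eta'=\EE\gamma_\infty$.

\emph{Step 3: its cost.} Let $X_{n,t}$ refer to the sequence $(S_n\nu_n)$ and $X'_{n,t}$ to $(\gamma_n)$. Put $\bar X_{n,t}(f)=\int X_{n,t}(x,f)\,dx$. On $\Omega_{n,t_{n+1}}\cap\Omega_{n,t}$ the map $k=g_{t_n,t}\circ k_n$ equals $g_{t_{n+1},t}\circ k_{n+1}$, and therefore
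$$
X'_{n,t}(x,\psi)=X_{n,t}(x,\psi)-\sum_j\frac{1_{A_j}(x)}{|A_j|}\Big(\bar X_{n,t}(\chi_j^k\psi)+\sum_l\lng\omega_{jl}^k,\psi\rng\bar X_{n,t}(\chi_l^k)\Big).
$$
On this event $\|\chi_j^k\|_{C^{n_*}}\le C$, so $|\lng\chi_j^k,f_m\rng|\le C(1+\lambda_m)^{-n_*/2}$. Expanding $\chi_j^k$ gives
$$
|X'_{n,t}(x,\psi)|\le|X_{n,t}(x,\psi)|+C\sum_m(1+\lambda_m)^{-n_*/2}\big(|\bar X_{n,t}(f_m\psi)|+|\bar X_{n,t}(f_m)|\big).
$$
The maps $f_m\psi$ and $f_m$ are deterministic, with Lipschitz constants at most $C\|f_m\|_{C^1}$. By Minkowski's inequality and \eqref{eig}, these events contribute at most $C\,\cC_q(S\nu)$ to \eqref{cost}. Outside them $|X'_{n,t}|\le\operatorname{diam}M$, and by \eqref{bad} the contribution is at most $C$. Lemma~\ref{interp} concludes the proof.
\end{proof}

Deformations of finite cost are constructed in Propositions~\ref{entropy} and~\ref{holder} below. Granting them, we finish the proof by the iteration of the open mapping theorem.

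\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
In both cases $\eta$ satisfies (D). Let $\mathcal B$ be the set of functions $z$ on $M\times M$ with zero marginals such that $|z|\le\eta/4$ and, in case (c), $\|z\|_\beta\le1$.

For $z\in\mathcal B$ the coupling $\zeta=\eta+2z$ satisfies (D) with $c/2$ in place of $c$. In case (b), $\Ent(\zeta)\le C(1+\Ent(\eta))$. In case (c), $\|\zeta\|_\beta\le\|\eta\|_\beta+2$. Apply Proposition~\ref{entropy} or~\ref{holder} to $\zeta$, and then Proposition~\ref{repair}, with a small $\vep$ independent of $z$. We obtain $z'\in\mathcal B$ such that $\zeta'=\zeta-z'$ satisfies $\cE'_q(\zeta')<K_*$. Here $K_*$ does not depend on $z$, and $K_*=C(1+\Ent(\eta))$ in case (b). Moreover
$$
\eta+z=\tfrac12\zeta'+\tfrac12(\eta+z').
$$
Iterating from $z=0$ gives $\eta=\sum_{k\ge1}2^{-k}\zeta'_k$, where $\zeta_k'$ is the endpoints configuration of a flow of energy less than $K_*$. Draw $k$ at time $0$ with probability $2^{-k}$ and run the $k$-th flow. The result is a generalized flow with endpoints configuration $\eta$ and energy at most $K_*$.
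\end{proof}

The next two lemmas reduce the cost of a deformation to its leading terms. Call a sequence $(e_n)$ of random continuous Hilbert-valued functions on $M$ \emph{negligible} if there are numbers $b_n$ with $\sum b_n^2\le C$ such that, for every $p$,
$$
\|e_n\|_{L^p(\Omega;L^2)}\le C_pb_n,\qquad\|e_n\|_{L^p(\Omega;H^{-1})}\le C_p2^{-n}.
$$
For example, $(S_{n+1}-S_n)F$ is negligible by the spectral theorem.

\begin{lemma}\label{negl}
{\rm(i)} Let $(e_n)$ be negligible and let $\mu=dx\,\mu_x(dy)$ be random. Suppose that $q=2$ and $0\le\mu\le2\eta$ for a coupling $\eta$, or that $q>2$ and $\|\mu\|_\beta\le K$. Then
$$
2^{n(q-2)}\,\EE\int_M|\lng\mu_x,e_n\rng|^q\,dx\le Cb_n^2 ,
$$
where $C$ may depend on $K$.

{\rm(ii)} For a test map $\psi$ and $t\in[t_n,T]$, the functions
$$
e_{n,t}=2^n\big(S_n(\psi\circ g_{t_n,t})-\psi-S_n(V_{t_n,t}\psi)\big)
$$
are negligible, with $b_n$ independent of $t$.
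\end{lemma}

\begin{proof}
(i) For $q=2$ use Jensen's inequality and $\int\eta_x\,dx=1$. For $q>2$ write $\mu_x=(\mu_x-P_{\rho^2}\mu_x)+P_{\rho^2}\mu_x$. By \eqref{smooth}, for $\rho\le1$,
$$
|\lng\mu_x,e\rng|\le CK\big(\rho^\beta\|e\|_2+\rho^{\beta-1}\|e\|_{H^{-1}}\big).
$$
Take $\rho=\|e\|_{H^{-1}}/\|e\|_2$. Since $q\beta=q-2$, we get $|\lng\mu_x,e\rng|^q\le C\|e\|_2^2\|e\|_{H^{-1}}^{q-2}$. Conclude by the Cauchy--Schwarz inequality.

(ii) Write $g=g_{t_n,t}$, $V=V_{t_n,t}$, $u=S_n\psi$ and $v=\psi-u$. Then
$$
2^{-n}e_{n,t}=S_n(u\circ g-u-Vu)+S_n(v\circ g-v-Vv)-v .
$$
Let $k\in\{0,-1\}$. Composition with $g$ has norm at most $C(1+\|g^{-1}\|_{C^1})$ on $H^k$. Since $Vv=\Div(vV)$, we have $\|S_n(Vv)\|_{H^k}\le C2^n\|V\|_{C^1}\|v\|_{H^k}$.

Two applications of It\^o's formula express $u\circ g-u-Vu$ as a sum of three terms: the double integral of $(\sigma_j\sigma_iu)\circ g$ against $dW^jdW^i$, that of $\frac12(\Delta\sigma_iu)\circ g$ against $dr\,dW^i$, and the time integral of $\frac12(\Delta u)\circ g$. The Burkholder inequality in $H^k$ and \eqref{flow} therefore give
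$$
\|e_{n,t}\|_{L^p(\Omega;H^k)}\le C_p\big(2^n\|v\|_{H^k}+2^{-n}\|u\|_{H^{k+2}}+4^{-n}\|u\|_{H^{k+3}}\big).
$$
By the spectral theorem, for $k=0$ the bracket has $\ell^2$ norm in $n$ at most $C\|\psi\|_{H^1}$. For $k=-1$ it is at most $C2^{-n}\|\psi\|_{H^1}$.
\end{proof}

From now on we often omit the index $x$. For a deformation and a test map put
$$
Y_n=2^n\big(\lng\nu_{n+1}-\nu_n,\psi\rng-\lng\nu_n,S_n(V_n\psi)\rng\big),\qquad Z_n=\lng\nu_{n+1}-\nu_n,S_{n+1}F\rng .
$$

\begin{lemma}\label{leading}
For every $\vep$-deformation of $\eta$,
$$
\cC_q(S\nu)\le C+C\sup_\psi\sum_n2^{n(q-2)}\,\EE\int_M\big(|Y_n|^q+|Z_n|^q\big)\,dx .
$$
If $q>2$, we assume $\|\eta\|_\beta\le K$, and $C$ depends on $K$.
\end{lemma}

\begin{proof}
Let $Z'_n=Z_n+\lng\nu_n,(S_{n+1}-S_n)F\rng$. Since $V_{t_n,t}=V_n+V_{t_{n+1},t}$,
$$
2^nX_{n,t}=Y_n+2^n\sum_i(W^i_t-W^i_{t_{n+1}})(Z_n')_i+\tfrac12\lng\nu_{n+1},e_{n+1,t}\rng-\lng\nu_n,e_{n,t}\rng .
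$$
Given $\cF_{t_{n+1}}$, the second term is Gaussian, with $q$-th moment at most $C|Z'_n|^q$. Insert this in \eqref{cost} and apply Lemma~\ref{negl}.
\end{proof}

\section{Constructing generalized flows from densities of finite entropy}

\begin{prop}\label{entropy}
Let $q=2$ and $0<\vep\le1/2$. Every coupling $\eta$ of finite entropy has an $\vep$-deformation with $\cC_2(S\nu)\le C_\vep(1+\Ent(\eta))$.
\end{prop}

\begin{proof}
We work with a fixed $x$; the construction is measurable in $x$. Write $\mu=\eta_x$ and $h=\int\mu\log\mu\,dy$. For a probability density $\nu$ let
$$
\cI_s(\nu)=\int_M\frac{|\nabla P_s\nu|^2}{P_s\nu}\,dy,\qquad \cI_s=\cI_s(\mu).
$$
We use three facts:
\begin{equation}\label{fisher}
\int_0^\infty\cI_s\,ds\le2h,\qquad\cI_s\le\frac Cs,\qquad\cI_s\le C\,\cI_{s'}\qquad(0<s'\le s\le1).
\end{equation}
The first is the dissipation of entropy along the heat flow. The second follows from \eqref{heat} by convexity. The third follows from $|\nabla P_su|\le CP_s|\nabla u|$ and the Cauchy--Schwarz inequality.

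\emph{Step 1: choice of scales.} Let $a_m=\int_{4^{-m-1}}^{4^{-m}}\cI_s\,ds$ for $m\ge0$. We take a slowly varying majorant of this sequence, in the manner of the frequency envelopes of \cite{Tao}. For a small $\kappa\in(0,1/2)$ put
$$
\delta_n=\frac\kappa{1+2h}\Big(2^{-n/4}+\sum_{m\ge0}2^{-|n-m|/4}a_m\Big),\qquad r_n=4^{-n}\delta_n^{-4}.
$$
Then
$$
\delta_n\le\kappa,\qquad\sum_n\delta_n\le12\kappa,\qquad2^{-1/4}\le\frac{\delta_{n+1}}{\delta_n}\le2^{1/4},\qquad r_{n+1}\le\frac{r_n}2 .
$$
Let $n_0$ be the first index with $r_n\le1$. Since $\delta_0\ge\kappa/(1+2h)$, we have $n_0\le C_\kappa(1+h)$.

\emph{Step 2: the deformation.} Put $\nu_n=\mu$ for $n\le n_0$. For $n\ge n_0$ let $\bar V_n=V_n1_{\{R_n\le1/\delta_n\}}$ and
$$
\nu_{n+1}=(1+\xi_n)\nu_n,\qquad\xi_n=-P_{4r_n}\Big(\frac{\bar V_nP_{r_n}\nu_n}{P_{4r_n}\nu_n}\Big).
$$
Mass is conserved, because $\int\xi_n\nu_n=-\int\bar V_nP_{r_n}\nu_n=0$. By \eqref{heat} and \eqref{smooth},
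$$
\|\xi_n\|_\infty\le C2^{-n}\delta_n^{-1}r_n^{-1/2}=C\delta_n,\qquad\|\nabla\xi_n\|_\infty\le C\delta_nr_n^{-1/2}=C2^n\delta_n^3,
$$
with $C$ independent of $\kappa$. We fix $\kappa$ so small that $(\nu_n)$ is an $\vep$-deformation. From now on constants may depend on $\vep$.

Write $\nu_n=w_n\mu$, so that $1/2\le w_n\le2$. The sequence $2^n\delta_n^3$ grows geometrically, hence $\Lip(w_n)\le C\delta_nr_n^{-1/2}$. Now
$$
\nabla P_s\nu_n(y)=w_n(y)\nabla P_s\mu(y)+\int\nabla_yp_s(y,z)\big(w_n(z)-w_n(y)\big)\mu(z)\,dz .
$$
The square of the last integral is at most
$$
\Lip(w_n)^2\,P_s\mu(y)\int d(y,z)^2|\nabla_y\log p_s|^2p_s\,\mu(z)\,dz .
$$
So \eqref{heat} gives
\begin{equation}\label{perturb}
\cI_s(\nu_n)\le C\big(\cI_s+\delta_n^2/r_n\big),\qquad s\le1 .
\end{equation}

\emph{Step 3: the error terms.} We have $|Z_n|\le C\delta_n$ for all $n$, and $|Y_n|\le R_n$ for $n<n_0$. These terms contribute at most $C(1+h)$ to $\sum_n\EE(|Y_n|^2+|Z_n|^2)$.

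Let $n\ge n_0$, and write $r=r_n$, $\nu=\nu_n$. By the symmetry of $P_s$ and an integration by parts, $Y_n=Y_n^1-Y_n^2-Y_n^3$, where
\begin{gather*}
Y_n^1=2^n\lng\nu,(P_r-S_n)(V_n\psi)\rng,\qquad Y^2_n=2^n\lng P_r\nu,(V_n-\bar V_n)\psi\rng,\\
Y_n^3=2^n\int_M(\bar V_nP_r\nu)\Big(\frac{P_{4r}(\psi\nu)}{P_{4r}\nu}-\psi\Big)dy .
\end{gather*}
First, $|Y_n^2|\le R_n1_{\{R_n>1/\delta_n\}}\le\delta_nR_n^2$, so $\sum_n\EE|Y_n^2|^2\le C$. Next, by the Cauchy--Schwarz and Jensen inequalities and \eqref{heat},
$$
|Y_n^3|^2\le R_n^2\int_M\frac{|\nabla P_r\nu|^2}{P_{4r}\nu}\,dy\ \iint d(y,z)^2p_{4r}(y,z)\,\nu(z)\,dz\,dy\le CR_n^2\,r\,\cI_r(\nu).
$$
By \eqref{perturb} and \eqref{fisher}, $r_n\cI_{r_n}(\nu_n)\le C\int_{r_n/2}^{r_n}\cI_s\,ds+C\delta_n^2$. The intervals $(r_n/2,r_n)$ are disjoint, so $\sum_n\EE|Y_n^3|^2\le C(1+h)$.

\emph{Step 4: the main term.} Let $J_n=[4^{-n}/2,\,r_n/2]$. Since $V_n$ is independent of $\nu_n$,
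$$
\EE|Y_n^1|^2\le C\,\EE|\lng\nu_n,(P_{r_n}-S_n)F\rng|^2=C\,\EE\Big|\int_{J_n}\!\int_M\nabla P_s\nu_n\cdot\nabla P_sF\,dy\,ds\Big|^2 .
$$
The Cauchy--Schwarz inequality, \eqref{perturb} and $\nu_n\le2\mu$ give
\begin{equation}\label{product}
\EE|Y_n^1|^2\le C\Big(\int_{J_n}\cI_s\,ds+\delta_n^2\Big)\int_{J_n}\lng\mu,P_s|\nabla P_sF|^2\rng\,ds .
\end{equation}
If $[4^{-m-1},4^{-m}]$ meets $J_n$, then $m\le n$ and $4^{n-m}\le2\delta_n^{-4}$, so $2^{-|n-m|/4}\ge\delta_n^{1/2}/2$. The definition of $\delta_n$ then yields
$$
\int_{J_n}\cI_s\,ds\le C(1+h)\,\delta_n^{1/2}.
$$
By \eqref{fisher} the same integral is at most $C\log(1/\delta_n)$. Taking the geometric mean, we see that the first factor in \eqref{product} is at most $C(1+h)^{1/2}\delta_n^{1/5}$.

If $s\in J_n$, then $1\le2\cdot4^ns\le\delta_n^{-4}$, so $\delta_n^{1/5}\le(2\cdot4^ns)^{-1/20}$. Hence $\sum_{n:\,s\in J_n}\delta_n^{1/5}\le C$ for every $s$. Summing \eqref{product}, we obtain
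$$
\sum_{n\ge n_0}\EE|Y_n^1|^2\le C(1+h)^{1/2}\lng\mu,G\rng\le C\big(1+h+\lng\mu,G^2\rng\big),
$$
where $G=\int_0^1P_s|\nabla P_sF|^2\,ds$.

The function $G$ does not depend on $x$, and $\int G^2\,dy\le C$ by Meyer's argument \cite{Mey}. Indeed, let $B$ be a stationary Brownian motion on $M$. The martingale $P_{1-t}F(B_t)$ is bounded by $\sqrt N$. By reversibility, $G(B_1)$ is the conditional expectation of its total quadratic variation given $B_1$. The Burkholder inequality then bounds $\EE\,G(B_1)^2$.

Finally we integrate in $x$. We have $\int h\,dx=\Ent(\eta)$ and $\int\lng\eta_x,G^2\rng\,dx=\int G^2\,dy$. Lemma~\ref{leading} gives the result.
\end{proof}

\section{Constructing generalized flows from H\"older densities}

\begin{prop}\label{holder}
Let $q>2$ and $0<\vep\le1/2$. Every coupling with $\|\eta\|_\beta\le K$ has an $\vep$-deformation with $\cC_q(S\nu)\le C_{\vep,K}$.
\end{prop}

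\begin{proof}
\emph{Step 1: the deformation.} By \eqref{smooth} there is $K'$ such that $\|P_{\rho^2}u-u\|_\infty\le K'\rho^\beta$ for all $\rho>0$ whenever $\|u\|_{C^\beta}\le K+1$. Fix a smooth function $\phi$ on $[0,\infty)$ with
$$
0\le\phi(a)\le a,\qquad\phi=0\ \text{ on }[0,K'+1],\qquad\phi(a)=a\ \text{ for }a\ge K'+2 .
$$
For a large $\Lambda\ge1$ put
$$
\bar\rho_n=\Lambda2^{-n},\qquad\rho_n=\bar\rho_nR_n^{1/(1-\beta)},
$$
and define $\nu_0=\eta$ and
$$
\pi_n=\rho_n^\beta\,\phi\big(\rho_n^{-\beta}P_{\rho_n^2}\nu_n\big),\qquad\nu_{n+1}=\nu_n-V_n\pi_n .
$$
Mass is conserved since $\Div V_n=0$.

Suppose that $\eta/2\le\nu_m\le2\eta$ and $\|\nu_m\|_\beta\le K+1$ for all $m\le n$. On the support of $\pi_m$ we have $\nu_m\ge\rho_m^\beta\ge\bar\rho_m^\beta$. In particular $\pi_m=0$ unless $\rho_m\le C$. By \eqref{smooth},
$$
\|\pi_m\|_\beta\le C,\qquad|\nabla\pi_m|\le C\rho_m^{\beta-1},\qquad|\nabla^2\pi_m|\le C\rho_m^{\beta-2}.
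$$
The choice of $\rho_m$ gives $2^{-m}R_m\rho_m^{\beta-1}=\bar\rho_m^\beta/\Lambda$. Therefore
$$
|V_m\pi_m|\le\frac C\Lambda\,\bar\rho_m^\beta\,1_{\{\bar\rho_m^\beta\le2\eta\}},\qquad|\nabla(V_m\pi_m)|\le\frac C\Lambda\,\bar\rho_m^{\beta-1},
$$
with $C$ independent of $\Lambda$. We sum these geometric series, using $\sum_m\min(\bar\rho_m^\beta,a\bar\rho_m^{\beta-1})\le Ca^\beta$ for the H\"older norm. This gives
$$
\sum_{m\le n}|\nu_{m+1}-\nu_m|\le\frac C\Lambda\,\eta,\qquad\|\nu_{n+1}-\eta\|_\beta\le\frac C\Lambda .
$$
For $\Lambda$ large the induction continues, and $(\nu_n)$ is an $\vep$-deformation. We fix such a $\Lambda$. All moments of $2^n\rho_n$ are then bounded.

\emph{Step 2: its cost.} Integration by parts gives
$$
Z_n=\lng\pi_n,V_nS_{n+1}F\rng,\qquad Y_n=\lng\nu_n,e_n\rng+2^n\lng\pi_n-P_{\rho_n^2}\nu_n,V_n\psi\rng,
$$
where $e_n=(P_{\rho_n^2}-S_n)(2^nV_n\psi)$.

The sequence $V_nS_{n+1}F$ is negligible. Indeed its $L^2$ norm is at most $R_n2^{-n}\|\nabla S_{n+1}F\|_2$, and its $H^{-1}$ norm is at most $CR_n2^{-n}$. The sequence $e_n$ is negligible too. The spectral theorem gives
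$$
\|e_n\|_2\le(2^n\rho_n)^2\,\|4^{-n}\Delta S_n(2^nV_n\psi)\|_2,\qquad\|e_n\|_{H^{-1}}\le C\rho_nR_n .
$$
The last factor in the first bound is the norm of a Gaussian vector. Its second moment is at most $T\|4^{-n}\Delta S_nF\|_2^2$, which is summable in $n$. So Lemma~\ref{negl}(i) takes care of $Z_n$ and of the first term of $Y_n$.

The second term of $Y_n$ is at most $R_n\|\pi_n-P_{\rho^2}\nu_n\|_1$, where $\rho=\rho_n$. The two functions agree outside $E=\{\nu_n\le(2K'+2)\rho^\beta\}$, so
$$
\|\pi_n-P_{\rho^2}\nu_n\|_1\le\lng P_{\rho^2}\nu_n,1_E\rng=\lng\nu_n,P_{\rho^2}1_E\rng .
$$
If $\nu_n(y)\ge(4K'+4)\rho^\beta$, then $d(y,E)^\beta\ge\nu_n(y)/C$. Markov's inequality, with $\int d^{2\beta}p_{\rho^2}\le C\rho^{2\beta}$, thus gives $P_{\rho^2}1_E\le C\min(1,\rho^{2\beta}/\nu_n^2)$ at such points. At the other points this bound is trivial. Hence
$$
\|\pi_n-P_{\rho^2}\nu_n\|_1\le C(2^n\rho_n)^{2\beta}\,2^{-n\beta}c_n,\qquad c_n=\int_M\min\Big(2^{n\beta}\eta_x,\frac1{2^{n\beta}\eta_x}\Big)dy .
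$$
We have $c_n\le1$ and $\sum_nc_n\le C$. Since $q\beta=q-2$, this term contributes at most $C\sum_n\int c_n^q\,dx\le C$ in Lemma~\ref{leading}.
\end{proof}

\section{Sharpness of the conditions}

\begin{thm}\label{sharp}
\leavevmode
\begin{itemize}
\item[(a)] Let $q\ge2$. Suppose that there are a connected open set $O$ and Borel sets $A\subset M$, $B\subset O$ with $0<|B|<|O|$, such that $1_A(x)=1_B(y)$ for $\eta$-almost every $(x,y)\in M\times O$. Then $\cE'_q(\eta)=\infty$.
\item[(b)] Let $\Phi\ge0$ be continuous on $[0,\infty)$, with $\Phi(a)=o(a\log a)$ at infinity. There is a coupling with a density, satisfying {\rm(D)}, such that $\int\Phi(\eta)\,dx\,dy<\infty$ and $\cE'_2(\eta)=\infty$.
\item[(c)] Let $q>2$. There is a coupling with density between $1/2$ and $3/2$, of class $C^{\beta'}$ for every $\beta'<1-2/q$, such that $\cE'_q(\eta)=\infty$.
\end{itemize}
\end{thm}

Part (a), with $O=M$, applies to the coupling carried by the graph of any volume preserving map. It also applies to the bounded density
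$$
\frac{1_{A\times A}}{|A|}+\frac{1_{A^c\times A^c}}{|A^c|},\qquad0<|A|<1 .
$$
So Theorem~\ref{main}(a) fails for every $q\ge2$, and (D) cannot be removed from Theorem~\ref{main}(b).

\begin{proof}
\emph{Preliminaries.} By H\"older's inequality, a flow of finite $q$-energy with $q\ge2$ has finite $2$-energy. Let $\Theta$ be a flow of finite $2$-energy with endpoints configuration $\eta$.

By (1) and (2) of Definition~\ref{GF}, applied on a countable dense set of functions, $\Theta_T$ is almost surely integration against a coupling $\Gamma$. Since $\EE\Gamma=\eta$, every $\eta$-null set is almost surely $\Gamma$-null.

For a Borel set $A$, define $\Theta_t(1_A,\psi)$ as the limit of $\Theta_t(P_s1_A,\psi)$ as $s\to0$. The limit is uniform in $t$ by (2), and the martingale parts converge in $L^2$ by (2) and (3). The drifts are bounded in $L^2$ by \eqref{energy}, so they converge weakly. Thus, for smooth $\psi:M\to\RR^\ell$, the process $Q_t=\Theta_t(1_A,\psi)/|A|$ is a semimartingale whose bracket is given by (3). Its drift $b_t$, including the Laplacian term, is square integrable. Put $e(A,\psi)=\EE\int_0^T|b_t|^2dt$. For disjoint sets $A_j$, lower semicontinuity gives
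\begin{equation}\label{local}
\sum_j|A_j|\,e(A_j,\psi)\le C_\psi\big(1+\cE'_2(\Theta)\big).
\end{equation}

The increment of the martingale part of $Q$ on $[T-s,T]$ is $\xi-\EE[\xi|\cF_{T-s}]$, where $\xi=Q_T-\EE Q_T-\int_{T-s}^Tb_t\,dt$ and $(\cF_t)$ is now the filtration of the flow. Therefore, with $z(t)=|A|^{-2}\,\EE\sum_i|\Theta_t(1_A,\sigma_i\psi)|^2$,
\begin{equation}\label{var}
\int_{T-s}^Tz(t)\,dt\le2\Var Q_T+2\,\EE\Big|\int_{T-s}^Tb_t\,dt\Big|^2 .
\end{equation}

\emph{Proof of} (a). Suppose that $\Theta$ exists. Note that $|A|\ge|B|>0$. For $\psi\in C_c^\infty(O)$ the hypothesis gives $\Theta_T(1_A,\psi)=\int_B\psi$ almost surely, so $\Var Q_T=0$. By \eqref{var},
$$
\frac1s\int_{T-s}^Tz(t)\,dt\le2\,\EE\int_{T-s}^T|b_t|^2dt\longrightarrow0\qquad(s\to0).
$$
Fatou's lemma yields $z(T)=0$. This means that $\int_B\Div(\psi\sigma_i)=0$ for all $i$ and all such $\psi$. Finitely many $\sigma_i$ span every tangent space, so $1_B$ has zero gradient in $O$ in the sense of distributions. This contradicts $0<|B|<|O|$.

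\emph{Proof of} (b). Suppose that the $A_j$ are disjoint, and that for $x\in A_j$ the measure $\eta_x$ is carried by a fixed ball of radius $\rho_j\le1$. We claim that
\begin{equation}\label{logbound}
\sum_j|A_j|\log(1/\rho_j)\le C\big(1+\cE'_2(\eta)\big).
\end{equation}
Fix a smooth immersion $\psi$ and an integer $i_0$ such that $F'=(\sigma_i\psi)_{i\le i_0}$ satisfies $|F'|\ge2$ everywhere. Put $e_j=e(A_j,\psi)+e(A_j,F')$. The radii larger than a small constant contribute at most $C$ to \eqref{logbound}. For the others, with $A=A_j$,
$$
\Var Q_T\le C\rho_j^2,\qquad|\EE\,\Theta_T(1_A,F')|\ge\tfrac32|A| .
$$
Between the times $T-s$ and $T$, the vector $\EE\,\Theta_t(1_A,F')/|A|$ moves by at most $\sqrt{se_j}$. So $z\ge1$ on $[T-\tau_j,T]$, where $\tau_j=\min(T,1/(4e_j))$. Then \eqref{var} gives
$$
\frac s2\le2\,\EE\Big|\int_{T-s}^Tb_t\,dt\Big|^2\qquad\text{for }C\rho_j^2\le s\le\tau_j .
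$$
Divide by $s^2$, integrate, and use Hardy's inequality. We obtain $\log\big(\tau_j/(C\rho_j^2)\big)\le16e_j$, which is trivially true if the range of $s$ is empty. Hence $\log(1/\rho_j)\le C(1+e_j)$, and \eqref{logbound} follows from \eqref{local}.

Now let $\rho_k\to0$ so fast that the numbers $m_k=1/\log(1/\rho_k)$ have sum at most $1/2$. Choose disjoint sets $M_k\subset M$ with $|M_k|=m_k$. The Voronoi cells $D$ of a maximal $\rho_k$-separated set lie in balls of radius $\rho_k$, and have volume comparable to $\rho_k^N$. Split $M_k$ into sets of volumes $m_k|D|$, one for each cell, and put $\eta_x=1_D/|D|$ on the set attached to $D$. For $x\notin\bigcup_kM_k$ put $\eta_x=1$.

This is a coupling and it satisfies (D). Each $k$ contributes $1$ to the left side of \eqref{logbound}, so $\cE'_2(\eta)=\infty$. On the other hand
$$
\int_{M_k\times M}\Phi(\eta)\,dx\,dy=m_k\cdot o\big(\log(1/\rho_k)\big)=o(1),
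$$
which is summable if $\rho_k$ decreases fast enough.

\emph{Proof of} (c). Let $\Theta$ have finite $q$-energy, and let $0\le\vph\le1$ be smooth. Put
$$
m_t(\psi)=\EE\,\Theta_t(\vph,\psi),\qquad \mathcal D_r(\psi)=\EE\int_{T-r}^TD\tilde\Theta_t(\vph,\psi)\,dt .
$$
By \eqref{energy}, $|\mathcal D_r(\psi)|\le Cr^{1-1/q}\|\nabla\psi\|_\infty$, where constants now depend on $\Theta$. Duhamel's formula and an integration by parts in time give
$$
m_T(\psi)=m_0(P_T\psi)+\mathcal D_T(P_T\psi)-\frac12\int_0^T\mathcal D_r(\Delta P_r\psi)\,dr .
$$
This is immediate for eigenfunctions and extends to smooth $\psi$ by density.

Take $\psi=P_s\Div V$, where $V$ is a smooth vector field with $\|V\|_\infty\le1$. By \eqref{heat} and \eqref{smooth}, $\|\nabla\Delta P_r\psi\|_\infty\le C(r+s)^{-2}$. So, for $s\le1$,
$$
\|\nabla P_sm_T\|_1\le C+C\int_0^T\frac{r^{1-1/q}}{(r+s)^2}\,dr\le Cs^{-1/q}.
$$
It follows that $\|\Delta P_{2s}m_T\|_1\le Cs^{-1/2-1/q}$, and then $\|m_T-P_sm_T\|_1\le Cs^{\beta/2}$. Let $\chi$ be smooth with compact support in a chart. Taking $s=\lambda^{-2}$ and integrating by parts in the term $P_sm_T$, we get
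\begin{equation}\label{fourier}
\Big|\int m_T\,\chi\,e^{i\lambda y^1}dy^1\cdots dy^N\Big|\le C\lambda^{-\beta},\qquad\lambda\ge1 .
\end{equation}

Choose $\chi\ge0$ not identically zero, and a cutoff $\chi_0$ in the chart equal to $1$ on the support of $\chi$. Put
$$
f(y)=\chi_0(y)\sum_{k\ge1}k2^{-k\beta}\cos(2^ky^1),\qquad\eta(x,y)=1+a(x)\Big(f(y)-\int f\Big),
$$
where $a\not\equiv0$ is smooth, small and of mean zero. This density has the stated bounds and regularity. If $\int a\vph\ne0$, the left side of \eqref{fourier} is of exact order $k2^{-k\beta}$ at $\lambda=2^k$. So no flow of finite $q$-energy has endpoints configuration $\eta$.
\end{proof}

The construction in (b), with a single set $M_1$ of volume $1/2$, also shows that the linear growth in $\Ent(\eta)$ in Theorem~\ref{main}(b) is optimal. Finite entropy is nevertheless not necessary.

\begin{prop}\label{singular}
Let $M=(\RR/2\pi\ZZ)^2$, and let $\eta_x$ be the average of the volume and of the uniform probability on the circle of radius $1$ centred at $x$. Then $\Ent(\eta)=\infty$ and $\cE'_2(\eta)<\infty$.
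\end{prop}

\begin{proof}
The entropy is infinite because $\eta$ has no density. Let $r_n=2^{-n/4}$ and $\bar V_n=V_n1_{\{R_n\le2^{n/4}\}}$. Put $\nu_n=\eta$ for $n\le n_0$, and
$$
\nu_{n+1}=\nu_n-\bar V_nP_{r_n}\nu_n\qquad(n\ge n_0).
$$
For a probability measure $\nu$ on $M$ we have $\|P_r\nu\|_{C^2}\le Cr^{-2}$. So the increments are at most $C2^{-n/4}$ in $C^1$. As $\eta\ge1/2$, for $n_0$ large we obtain a $\frac12$-deformation, with $\nu_{n,x}-\eta_x$ bounded in $C^1$. Each $\nu_n$ is a coupling, and $\EE\nu_n=\eta$ because $\bar V_n$ is symmetric and independent of $\nu_n$. By Lemma~\ref{interp} it suffices to bound $\cC_2(S\nu)$.

The Fourier coefficients of the uniform measure on the circle are $O(|k|^{-1/2})$. Hence $\int|\lng\nu_{n,x},u\rng|^2dx\le C\|u\|^2_{H^{-1/2}}$ for smooth $u$. For $n\ge n_0$,
$$
Y_n=2^n\lng\nu_n,(P_{r_n}-S_n)(V_n\psi)\rng-2^n\lng P_{r_n}\nu_n,(V_n-\bar V_n)\psi\rng ,
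$$
and the last term is at most $2^{-n/4}R_n^2$. Thus
$$
\EE\int_M|Y_n|^2dx\le C\|(P_{r_n}-S_n)F\|_{H^{-1/2}}^2+C2^{-n/2}\le Cr_n^{1/2}.
$$
Also $|Z_n|\le C2^{-n/4}$. Lemma~\ref{leading} concludes the proof.
\end{proof}

By Girsanov's theorem, the endpoints configuration of an ordinary stochastic flow of finite $2$-energy has a density. So for this $\eta$ the infimum $\cE_2(\eta)$ over ordinary flows is infinite, and the inequality $\cE'_2(\eta)\le\cE_2(\eta)$ of \cite[Remark 3.3]{AAC} is strict.

\end{document}
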